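\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}{Convention}
\newtheorem{remark}[convention]{Remark}
\renewcommand{\qedsymbol}{{\scriptsize\bf QED}}
\newcommand{\RG}{\mathfrak R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Renormalization of meromorphic skew-products\\
over arbitrary irrational circle-rotations}
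\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behavior under renormalization of skew-product maps with scalar meromorphic factors, over every irrational rotation of the circle. Each commuting pair is attracted exponentially to an explicit orbit, and four invariants decide which pairs are asymptotic to each other. This yields necessary and sufficient conditions for convergence to a periodic orbit, and a complete list of these orbits. For the two trigonometric factors that arise from the Hofstadter Hamiltonian at energy zero, Koch proved convergence when the rotation number is quadratic. We show that these factors are attracted to a horseshoe for all irrational rotation numbers, and we find the exact rate of attraction and the minimal periods.
\end{abstract}

\section{Introduction and main results}

The subject of this paper is the behavior on small scales of the products
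\begin{equation}\label{prod}
A^{*q}(x)=A(x+(q-1)\alpha)\cdots A(x+\alpha)A(x)\,,
\end{equation}
where $\alpha\in(0,1)$ is irrational and $A$ is a scalar meromorphic function with period $1$. Such products solve the eigenvalue equation of the self-dual Hofstadter Hamiltonian at energy zero \cite{K1}. The functions that appear there are the trigonometric factors
\begin{equation}\label{trig}
A^s(x)=\frac{\sin(\pi(x+\alpha/4))}{\sin(\pi(-x-3\alpha/4))}\,,\qquad
A^c(x)=\frac{\cos(\pi(x+\alpha/4))}{\cos(\pi(-x-3\alpha/4))}\,.
\end{equation}

Set $\alpha_0=\alpha$, $c_k=\lfloor1/\alpha_k\rfloor$, $\alpha_{k+1}=1/\alpha_k-c_k$, and $\bar\alpha_k=\alpha_0\cdots\alpha_{k-1}$. Let $p_k/q_k$ be the convergents of $\alpha$, with $p_{-1}=q_0=1$ and $q_{-1}=p_0=0$. Then \cite{HW}
\begin{equation}\label{cf}
q_k\alpha-p_k=(-1)^k\bar\alpha_{k+1}\,,\quad
1=\bar\alpha_k(q_k+q_{k-1}\alpha_k)\,,\quad
\alpha=\bar\alpha_k(p_k+p_{k-1}\alpha_k)\,.
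\end{equation}
In particular $1/(2q_k)<\bar\alpha_k\le1/q_k$. We say that $\alpha$ is of bounded type if its digits $c_k$ are bounded. For quadratic $\alpha$ we write $l$ for the least eventual period of the digits, and we call $\alpha$ periodic if $\alpha_l=\alpha$.

Koch \cite[Theorems 1.1 and 1.3]{K1} proved that if $\alpha$ is quadratic and $A\in\{A^s,A^c\}$, then the limit
\begin{equation}\label{limit}
A_*=\lim_{t\to\infty}A^{*q_{\mu+tn}}(\bar\alpha_{\mu+tn}\,\cdot\,)
\end{equation}
exists for some $\mu$ and $n$, and that it belongs to a periodic orbit under renormalization. The rate of convergence and the least $n$ are not determined there. Our aim is to describe what happens for every irrational $\alpha$ and every meromorphic $A$.

Related limits are known for the Sudler product, whose factor is $|2\sin(\pi x)|$. For quadratic $\alpha$, convergence at a point was proved in \cite{VM,GN}, and convergence to limit functions in \cite{ATZ,AB,GNZ}. Explicit approximations for other $\alpha$ are given in \cite{Ha,GH}. Scalar recursions of the same kind govern the Harper equation at strong coupling. For the golden mean and other periodic frequencies, their periodic orbits and strange sets were constructed from the dynamics of zeros in \cite{MOW,MO1,MO2,Hu}, and \cite{Hu} makes conjectures about non-periodic frequencies. For matrix factors over the golden mean rotation we refer to \cite{K2,K3}.

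\begin{convention}
A \emph{factor} is a function that is meromorphic and not identically zero in some strip $|\Im z|<\eta$. Factors that agree on a smaller strip are identified. A sequence of factors \emph{converges} if it converges in the spherical metric, uniformly on compact subsets of $\C$, to a function that is not identically $0$ or $\infty$. We write $e(z)=\exp(2\pi iz)$ and $\Gamma=\Z+\alpha\Z$. The rational coordinates of $x\in\Q\Gamma$ are denoted by $x=x_1+x_2\alpha$.
\end{convention}

We associate four invariants with a factor $A$ of period $1$. The first two count real zeros and poles along orbits of the rotation:
\begin{equation}\label{DM}
D(x)=\sum_{j\in\Z}\ord_{x+j\alpha}A\quad(x\in\R)\,,\qquad
M=\sum_{j<0}\ord_{j\alpha}A-\sum_{j\ge0}\ord_{j\alpha}A\,.
\end{equation}
The other two, $d\in\Z$ and $r\in\C/\Gamma$, are defined by
\begin{equation}\label{dr}
\frac1{2\pi i}\int_z^{z+1}\log A(t)\,dt=dz+r\,,\qquad\text{for small }\Im z>0\,.
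\end{equation}
Thus $d$ is a winding number, and $-2\pi\Im r$ is the Lyapunov exponent. Our first result concerns the limit \eqref{limit} itself.

\begin{theorem}\label{T1}
Let $A$ be a factor with period $1$.

{\rm(a)} If $\alpha$ is quadratic, then the limit \eqref{limit} exists for some $\mu\ge0$ and $n\ge1$ if and only if $r$ and the support of $D$ lie in $\Q(\alpha)$.

{\rm(b)} If $\alpha$ is of bounded type but not quadratic, and if $D\ne0$, then the limit \eqref{limit} does not exist for any $\mu$ and $n$.
\end{theorem}

Part (b) is false without the assumption of bounded type; see Remark \ref{example}. For general $\alpha$, the role of the limit is taken by an orbit of the renormalization transformation, which we now recall from \cite{K1}.

A \emph{pair} $P=[B,A]$ over $\alpha$ consists of two commuting maps $F(x,y)=(x+1,B(x)y)$ and $G(x,y)=(x+\alpha,A(x)y)$, where $B$ and $A$ are factors. For $\gamma\in\Gamma$ denote the factor of $F^{\gamma_1}G^{\gamma_2}$ by $P_\gamma$. Then $P_{\gamma+\delta}(z)=P_\gamma(z+\delta)P_\delta(z)$. The renormalized pair is $\RG P=(\Lambda^{-1}G\Lambda,\Lambda^{-1}FG^{-c_0}\Lambda)$, with $\Lambda(x,y)=(\alpha x,y)$. So $\RG^kP$ is the pair over $\alpha_k$ given by
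\begin{equation}\label{RG}
(\RG^kP)_\gamma(z)=P_{\bar\alpha_k\gamma}(\bar\alpha_kz)\,.
\end{equation}
If $P=[1,A]$, then the second factor of $\RG^kP$ is $A^{*q_k}(\bar\alpha_kz)$ for even $k$, and $1/A^{*q_k}(\bar\alpha_k(z+\alpha_k))$ for odd $k$. The pairs over $\alpha$ form a group under multiplication of factors, and $\RG$ is a homomorphism. We call $P$ \emph{reversible} if $P_{-\gamma}(z)=P_\gamma(-z)$ for all $\gamma$. It suffices to check this for $\gamma=1$ and $\gamma=\alpha$.

In Section \ref{S3} we extend the invariants $\iota(P)=(D,M,d,r)$ to all pairs. They take values in the group of \emph{quadruples}: $D:\R/\Gamma\to\Z$ has finite support, $M$ is an integer with $M\equiv D(0)\pmod 2$, $d\in\Z$, and $r\in\C/\Gamma$.

The attracting orbits depend on a slope $\beta\in[0,1]$, which records the past digits. Define
\begin{equation}\label{sharp}
x^\sharp=x_2-\beta x_1\,,\qquad\rho=\frac1{1+\alpha\beta}\,,\qquad
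\beta_0=\beta\,,\qquad\beta_{k+1}=\frac1{c_k+\beta_k}\,.
\end{equation}

\begin{definition}
A \emph{step} is the indicator function of a set $\{a+\gamma:\gamma\in\Gamma,\ \gamma^\sharp\in J\}$, where $a\in\R$ and $J$ is a half-line $[\theta,\infty)$ or $(\theta,\infty)$. A \emph{staircase} is a function $h:\R\to\R$ that differs by a $\Gamma$-periodic function from a finite combination of steps with integer weights. Let $N$ be the sum of the weights. A \emph{model pair} of slope $\beta$ is a pair $U$ such that, for some staircase $h$ and some $d\in\Z$, the logarithmic derivative of each $U_\gamma$ is
\begin{equation}\label{psi}
\psi_\gamma(z)=\pi i(2d+N)\rho\gamma^\sharp
+\lim_{R\to\infty}\sum_{|x|\le R}\frac{h(x+\gamma)-h(x)}{z-x}\,.
\end{equation}
\end{definition}

\begin{theorem}\label{T2}
Let $\alpha\in(0,1)$ be any irrational number, and let $P$ and $\tilde P$ be pairs over $\alpha$.

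{\rm(a)} Both factors of $\RG^kP/\RG^k\tilde P$ converge to $1$ if and only if
\[
(D,M,d)=(\tilde D,\tilde M,\tilde d)\quad\text{and}\quad e\bigl(q_k(r-\tilde r)\bigr)\to1\,.
\]
If $\alpha$ is of bounded type, this is equivalent to $\iota(P)=\iota(\tilde P)$.

{\rm(b)} For every $\beta\in[0,1]$ there is a model pair $U$ of slope $\beta$ such that $\RG^kP/\RG^kU\to1$, exponentially in $k$. If $U$ has the data $(\beta,h,d)$, then $\RG^kU$ is a model pair with the data $(\beta_k,h(\bar\alpha_k\,\cdot\,),(-1)^kd)$.
\end{theorem}

Next we classify the periodic orbits and their basins. If $\alpha$ is quadratic and $n$ is a positive multiple of $l$, set $\lambda=\alpha_k\cdots\alpha_{k+n-1}$ for large $k$. Since $\Gamma=\bar\alpha_k(\Z+\alpha_k\Z)$, we have $\lambda\Gamma=\Gamma$.

\begin{theorem}\label{T3}
Let $\alpha$ be quadratic, $n$ a positive multiple of $l$, and $\mu\ge0$. For any pair $P$ over $\alpha$, the sequence $t\mapsto\RG^{\mu+tn}P$ converges if and only if
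\begin{equation}\label{fixed}
D(\lambda\,\cdot\,)=(-1)^nD\,,\qquad d=(-1)^nd\,,\qquad\lambda r\equiv(-1)^nr\pmod\Gamma\,.
\end{equation}
In this case the ratio of $\RG^{\mu+tn}P$ and its limit is $1+\OO(\lambda^t)$ on compact sets, and $1+\OO(\lambda^{2t})$ if $P$ is reversible.

If $\alpha$ is periodic, then $\iota$ is an isomorphism from the group of all fixed points of $\RG^n$ over $\alpha$ onto the group of quadruples that satisfy \eqref{fixed}. Every fixed point is a model pair.
\end{theorem}

For the factors \eqref{trig} we can be more explicit. A \emph{state} is a tuple $\xi=(\alpha,\beta,w,v)$, where $w,v\in\R/\Gamma$ have orders $4$ and $2$, respectively, and where $x^\sharp\ne0$ for all $x\in w+\Gamma$. The last condition is automatic if $\beta$ is irrational. Set $\epsilon(\gamma)=-1$ if $\gamma/2\in v+\Gamma$, and $\epsilon(\gamma)=1$ otherwise. Define
\begin{equation}\label{U}
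U(\xi)_\gamma(z-\gamma/2)=\epsilon(\gamma)
{\prod_{\substack{u\in w+\gamma/2+\Gamma\\ |u^\sharp|<|\gamma^\sharp|/2}}}^{\!\!\!\!\!\prime}\ \
\Bigl(\frac{u-z}{u+z}\Bigr)^{\sgn\gamma^\sharp},\qquad
T\xi=\Bigl(\alpha_1,\beta_1,-\frac w\alpha,\frac v\alpha\Bigr)\,.
\end{equation}
The prime indicates the limit of the products over $|u|\le R$. States are topologized by $(\alpha,\beta)$ and the discrete coordinates of $w$ and $v$. Let $X$ be the set of states with irrational $\beta$. On $X$, the map $T$ is a $36$-to-$1$ extension of the shift on two-sided sequences of positive integers.

\begin{theorem}\label{T4}
Each $U(\xi)$ is a reversible pair, and $\RG U(\xi)=U(T\xi)$. The restriction of $U$ to $X$ is a homeomorphism onto its image.

Let $\alpha\in(0,1)$ be any irrational number and $v=(1+\alpha)/2$. Let either $P=[1,A^s]$ and $w=-\alpha/4$, or $P=[1,A^c]$ and $w=1/2-\alpha/4$. Then
\begin{equation}\label{exact}
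\RG^kP=U\bigl(\alpha_k,\,q_{k-1}/q_k,\,(-1)^kw/\bar\alpha_k,\,v/\bar\alpha_k\bigr)\,,\qquad k\ge0\,.
\end{equation}
For every $\xi=(\alpha,\beta,w,v)\in X$ with these $\alpha,w,v$, there is a number $0<\tau<5$ such that
\begin{equation}\label{rate}
\log\frac{(\RG^kP)_\gamma(z)}{U(T^k\xi)_\gamma(z)}
=\tau\,\bar\alpha_k^2\,\gamma(2z+\gamma)+\OO\bigl(\bar\alpha_k^4(1+|z|)^4\bigr)
\end{equation}
for $\gamma\in\{1,\alpha_k\}$ and $\bar\alpha_k(1+|z|)\le1/4$. The implied constant is absolute.
\end{theorem}

So the trigonometric pairs approach the orbits $U(T^k\xi)$ in the horseshoe $U(X)$ at a rate exactly of order $q_k^{-2}$, with no arithmetic condition on $\alpha$.

\begin{corollary}\label{C5}
Let $\alpha$ be quadratic, $n$ a positive multiple of $l$, and $\omega=(-1)^n\lambda$. For $A\in\{A^s,A^c\}$ and any $\mu\ge0$, the sequence $\RG^{\mu+tn}[1,A]$ converges if and only if $(\omega-1)\alpha\in4\Gamma$ and $\omega-1\in2\Gamma$. The least such $n$ is one of $l,2l,3l,4l,6l$. For periodic $\alpha$ the condition reads
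\[
p_n\equiv0\,,\quad p_{n-1}\equiv(-1)^n\pmod4\,,\qquad q_{n-1}\equiv0\pmod2\,.
\]
\end{corollary}

In Section \ref{S3} we show that a pair with trivial invariants is a coboundary, up to a factor that disappears under renormalization. Section \ref{S4} constructs a model pair for each quadruple. Periodic orbits are treated in Section \ref{S5}, and the trigonometric factors in Section \ref{S6}.

\section{Examples and additional remarks}

For the inverse golden mean, $p_n$ is the $n$-th Fibonacci number, and Corollary \ref{C5} gives the least period $6$. This is the value that was observed numerically in \cite[Section 2]{K1}. For $\alpha=\sqrt2-1$ the least period is $4$.

The factor $A(x)=1-e(x-a)$ with $a$ real has $d=r=0$, and $D$ is the indicator function of $a+\Gamma$. So for $\alpha$ of bounded type, the limit \eqref{limit} exists along some progression precisely if $\alpha$ is quadratic and $a\in\Q(\alpha)$. The case $a=-\alpha$ corresponds to the limit functions of \cite{ATZ,AB,GNZ}.

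\medskip\noindent{\bf Further remarks.}
\begin{itemize}
\item[$\circ$] Theorem \ref{T2} is a universality statement. Non-real zeros and poles of $A$ affect the asymptotics only through $d$ and $r$. Real ones matter only through $D$, $M$, $d$ and $r$.

\item[$\circ$] By Theorem \ref{T2} and the bound \eqref{apriori} below, the logarithmic derivatives of the factors of $\RG^kP$ are bounded on each compact subset of the upper half-plane, for large $k$. This holds for every pair and every $\alpha$.

\item[$\circ$] Let $T^n\xi=\xi$. Replacing $u$ by $u+s$ in the fractions in \eqref{U} gives reversible model pairs $U_s$ for small real $s$. They satisfy $\RG^nU_s=U_{s/\omega}$, with $\omega=(-1)^n\lambda$. For even $n$, this is the expanding direction with eigenvalue $1/\lambda$ that was predicted in \cite[Section 2]{K1}.

\item[$\circ$] Several ingredients are borrowed. Limits are built from zeros in \cite{MOW,K1}, and via logarithmic derivatives in \cite{K1}. Renormalization is viewed as a change of basis for a $\Z^2$-action in \cite{AK}. Summing a divisor along orbits is standard for difference equations \cite{PS}. The zero sets in \eqref{U} are model sets in the sense of Meyer \cite{Me}. Lemma \ref{birk} is a quantitative form of a fact due to Herman \cite{He}. The condition $e(q_ks)\to1$ was studied in \cite{La,KL}; it has uncountably many solutions $s$ if the digits are unbounded.

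\item[$\circ$] Our proofs use that the factors commute, and we make no claim about the almost Mathieu matrices. Nor do we list all $\alpha$ of unbounded type for which the single limit \eqref{limit} happens to exist.
\end{itemize}

\section{Invariants and renormalization}\label{S3}

In this section we define the invariants of a general pair and prove Theorem \ref{T2}(a). Any factor $g$ determines a pair $\partial g$, by $(\partial g)_\gamma(z)=g(z+\gamma)/g(z)$. By \eqref{RG},
\begin{equation}\label{cob}
\RG^k\partial g=\partial\bigl[g(\bar\alpha_k\,\cdot\,)\bigr]\,.
\end{equation}

\begin{proposition}\label{red}
Every pair can be written as $\partial g\cdot[1,A]$, where $A$ has period $1$.
\end{proposition}

\begin{proof}
It suffices to solve $g(z+1)=B(z)g(z)$ in the strip; the periodicity of $A$ then follows from commutativity. On a non-compact Riemann surface, every divisor belongs to a meromorphic function, and every holomorphic line bundle is trivial \cite[Theorems 26.5 and 30.3]{Fo}. The equation for the divisor of $g$ has a unique solution that vanishes on $0\le\Re z<1$, and this solution is locally finite. So we may assume that $B$ has no zeros or poles. Then $F$ defines a line bundle over the quotient of the strip by $\Z$, and $g$ can be any nowhere vanishing section.
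\end{proof}

A \emph{height function} for $P$ is a function $h:\R\to\R$ with
\[
h(x+\gamma)-h(x)=\ord_xP_\gamma\,,\qquad x\in\R\,,\quad\gamma\in\Gamma\,.
\]
Height functions exist by the cocycle identity, and they are unique up to a constant on each coset of $\Gamma$.

Let $\gamma\in\Gamma$ stay in a bounded interval while $\gamma_2\to\pm\infty$. Then $h(x+\gamma)$ is eventually equal to a constant $h^\pm(x)$. For the pair $\partial g$ this holds with $h(x)=\ord_xg$ and $h^\pm=0$. For the pair $[1,A]$ it holds because $A$ has finitely many real zeros and poles modulo $1$. Proposition \ref{red} gives the general case. We define
\begin{equation}\label{DM2}
D=h^+-h^-\,,\qquad M=2h(0)-h^+(0)-h^-(0)\,.
\end{equation}
This agrees with \eqref{DM} if $B=1$. The same decomposition shows that $D$ is supported on finitely many cosets of $\Gamma$. Clearly $M\equiv D(0)\pmod2$.

Next, for $\gamma,\delta\in\Gamma$ set
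\[
I_{\gamma,\delta}(z)=\frac1{2\pi i}\Bigl(\int_z^{z+\gamma}\log P_\delta(t)\,dt-\int_z^{z+\delta}\log P_\gamma(t)\,dt\Bigr)\,.
\]
The logarithms are analytic branches on a rectangle $|\Re t|<R$, $0<\Im t<\eta'$. Here $R$ is large, and $\eta'$ is so small that the factors involved have no zeros or poles in the rectangle. A change of branches adds an element of $\Gamma$. By commutativity, the derivative of $I_{\gamma,\delta}$ is an integer. We define $d$ and $r$ by $I_{1,\alpha}(z)=dz+r$, in agreement with \eqref{dr}.

Splitting the integrals gives $I_{\gamma+\tilde\gamma,\delta}(z)\equiv I_{\gamma,\delta}(z)+I_{\tilde\gamma,\delta}(z+\gamma)$ modulo $\Gamma$. Since the slopes are integers, the shift by $\gamma$ can be omitted. Thus $I$ is biadditive and alternating modulo $\Gamma$, and
\begin{equation}\label{det}
I_{\gamma,\delta}(z)\equiv(\gamma_1\delta_2-\gamma_2\delta_1)(dz+r)\pmod\Gamma\,.
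\end{equation}

\begin{proposition}\label{inv}
The map $\iota$ is a homomorphism, and
\[
\iota(\partial g)=(0,\,2\ord_0g,\,0,\,0)\,,\qquad
\iota(\RG P)=\bigl(-D(\alpha\,\cdot\,),\,M,\,-d,\,-r/\alpha\bigr)\,.
\]
\end{proposition}

\begin{proof}
The first two claims follow directly from the definitions. A height function for $\RG P$ is $h(\alpha\,\cdot\,)$. If $\gamma=m+j\alpha_1$, then $\alpha\gamma=j+(m-c_0j)\alpha$. For bounded $\gamma$ we have $m-c_0j=-j/\alpha+\OO(1)$, so the roles of $h^+$ and $h^-$ are exchanged. Finally, the function $I_{1,\alpha_1}$ for $\RG P$ is $\alpha^{-1}I_{\alpha,1-c_0\alpha}(\alpha z)$, and \eqref{det} applies.
\end{proof}

\begin{lemma}\label{normal}
Let $Q$ be a pair with $\iota(Q)=(0,0,0,s)$, where $s\in\C$ is any representative. Then
\begin{equation}\label{nf}
Q=\partial g\cdot[1,e(s)\exp f]\,,\qquad g(0)=1\,,
\end{equation}
where $f$ is analytic in a strip, has period $1$, and has mean zero. If $\alpha$ is of bounded type, then we can take $f=0$.
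\end{lemma}

\begin{proof}
Write $Q=\partial g\cdot[1,A]$. Since $D=0$, the real divisor of $A$ on $\R/\Z$ has sum zero along each orbit of the rotation. So it equals $\nu(\,\cdot+\alpha)-\nu$ for some finitely supported $\nu:\R/\Z\to\Z$. After multiplying $g$ by the periodic function $\prod_x(1-e(z-x))^{\nu(x)}$, we may assume that $A$ has no zeros or poles in a strip.

The winding number of $A$ is $d=0$. Thus $A=e(s+\gamma)\exp f$ for some $\gamma\in\Gamma$. The constant $e(\gamma)$ is removed by multiplying $g$ by $e(\gamma_2z)$. Now $2\ord_0g=M=0$, so we can normalize $g(0)=1$.

For bounded type we have $|e(j\alpha)-1|\ge c/|j|$ for $j\ne0$. Fourier series then give an analytic periodic solution of $f=u(\,\cdot+\alpha)-u$ with $u(0)=0$, and $[1,\exp f]=\partial\exp u$.
\end{proof}

\begin{lemma}\label{birk}
Let $\alpha$ be arbitrary and $f$ as above. Then $\sum_{m=0}^{q_k-1}f(z+m\alpha)\to0$, exponentially in $k$ and uniformly in some strip.
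\end{lemma}

\begin{proof}
In a sufficiently narrow strip, the sum is bounded by $C\sum_{j\ne0}\exp(-c|j|)K_j$, where $K_j=|\sin(\pi jq_k\alpha)/\sin(\pi j\alpha)|$. Let $i\le k$ and $0<|j|<q_i$. By the best approximation property, the distance from $j\alpha$ to $\Z$ is at least $\bar\alpha_i$. Hence $K_j\le2|j|\bar\alpha_{k+1}/\bar\alpha_i$. Taking $i=k$, and using $K_j\le q_k$ for $|j|\ge q_k$, we find that $K_j\le2|j|$ for all $j$.

Now take $i=\lfloor k/2\rfloor$. The terms with $|j|<q_i$ contribute $\OO(2^{-k/4})$, since $\alpha_m\alpha_{m+1}<1/2$ for all $m$. The remaining terms contribute $\OO(\exp(-cq_i/2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Let $Q=P/\tilde P$. Assume first that $\iota(Q)=(0,0,0,s)$. By \eqref{nf}, \eqref{cob} and Lemma \ref{birk},
\begin{equation}\label{asym}
\RG^kQ=\bigl[e\bigl((-1)^{k-1}q_{k-1}s\bigr),\,e\bigl((-1)^kq_ks\bigr)\bigr]\cdot(1+o(1))\,,
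\end{equation}
with an error that is exponentially small in $k$ on compact sets. So $\RG^kQ\to1$ if and only if $e(q_ks)\to1$.

It remains to show that $\RG^kQ\to1$ forces $D=0$ and $M=d=0$ for $Q$. By Proposition \ref{inv}, it suffices to prove this for $\RG^kQ$ with $k$ large. So assume that both factors of $Q$ are close to $1$ on a large disk. Then the integer $d$ is small, hence zero. Consider the bijection of $[-1,\alpha)$ that adds $\alpha$ on $[-1,0)$ and subtracts $1$ on $[0,\alpha)$. The height function is constant along its orbits, because the factors have no zeros or poles in $[-1,0]$. Hence $h^+=h^-=h$ on this interval, which gives $D=0$ and $M=0$.

Finally, let $\alpha$ be of bounded type and $e(q_ks)\to1$. Write $q_ks=m_k+o(1)$ with $m_k\in\Z$. Since the digits are bounded, $m_{k+1}=c_km_k+m_{k-1}$ for large $k$. So $m_k=aq_k+bp_k$ for large $k$, with fixed integers $a$ and $b$. Dividing by $q_k$ gives $s=a+b\alpha\in\Gamma$. Conversely, $e(q_ks)\to1$ for all $s\in\Gamma$.
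\end{proof}

\section{Staircases and logarithmic derivatives}\label{S4}

Our goal here is to construct the model pairs and to show that they realize all quadruples.

\begin{proposition}\label{sums}
For any staircase $h$ and any $d\in\Z$, the limit in \eqref{psi} exists locally uniformly, and $\psi_{\gamma+\delta}(z)=\psi_\gamma(z+\delta)+\psi_\delta(z)$. For $\gamma\in\{1,\alpha\}$ and $y=\Im z>0$ we have
\begin{equation}\label{apriori}
|\psi_\gamma(z)-2\pi id\rho\gamma^\sharp|\le C(y^{-1}+y^{-2})\,,
\end{equation}
where $C$ depends only on the weights of $h$.
\end{proposition}

\begin{proof}
We may assume that $h$ is a single step and $d=0$. Write the points of its coset as $x=a+m+j\alpha$.

For each $m$ there is exactly one $j$ with $h(x+\alpha)\ne h(x)$. The difference is $1$, and $|j-\beta m-\theta|\le1$. If $\beta>0$, then for each $j$ there is exactly one $m$ with $h(x+1)\ne h(x)$. The difference is $-1$, and $|m-(j-\theta)/\beta|\le1$. If $\beta=0$, then $h(x+1)=h(x)$ and $\psi_1=0$. So for $\gamma\in\{1,\alpha\}$ with $\gamma^\sharp\ne0$, the function $h(x+\gamma)-h(x)$ equals $\sgn\gamma^\sharp$ on a sequence of points $a_j$, and vanishes elsewhere, where
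\begin{equation}\label{regular}
|a_j-b-jL|\le1\,,\qquad L=\frac1{\rho|\gamma^\sharp|}\ge1\,,
\end{equation}
for some $b\in\R$.

We compare $\sum_j(z-a_j)^{-1}$ with the symmetric sum
\[
\sum_j\frac1{z-b-jL}=\frac\pi L\cot\frac{\pi(z-b)}L\,.
\]
The difference converges absolutely. It is $\OO(y^{-1}+y^{-2})$, since each unit interval contains a bounded number of points of either sequence. The right hand side differs from $-\pi i/L$ by at most $1/y$. This proves \eqref{apriori}.

Moving the cutoffs $\pm R$ by a bounded amount changes the sum by $\OO(1/R)$. Thus convergence for general $\gamma$, and the identity for $\psi_{\gamma+\delta}$, follow by telescoping the differences of $h$.
\end{proof}

\begin{lemma}\label{model}
For any staircase $h$ and any $d\in\Z$ there is a model pair with these data. Its two factors can be multiplied by arbitrary nonzero constants. It has height function $h$, and its third invariant is $d$. For each slope, every quadruple is realized by a model pair.
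\end{lemma}

\begin{proof}
The residues in \eqref{psi} are integers. So there are meromorphic functions $B$ and $A$ on $\C$ with logarithmic derivatives $\psi_1$ and $\psi_\alpha$. In the upper half-plane, a logarithm of $A(z+1)B(z)/(A(z)B(z+\alpha))$ is
\[
\int_z^{z+1}\psi_\alpha(t)\,dt-\int_z^{z+\alpha}\psi_1(t)\,dt\,.
\]
By Proposition \ref{sums}, this function is constant, and its limit at $i\infty$ is $2\pi id\rho(1+\alpha\beta)=2\pi id$. Hence $[B,A]$ is a pair, and $I_{1,\alpha}$ has slope $d$.

For bounded $\gamma$ we have $\gamma^\sharp=\gamma_2/\rho+\OO(1)$. So a step has $h^+=1$ and $h^-=0$ on its coset. Let a quadruple be given. On each coset other than $\Gamma$, take one step with weight $D(a)$. On $\Gamma$, take the two steps with $a=0$ and $J=[0,\infty)$, $J=(0,\infty)$, with weights $(D(0)+M)/2$ and $(D(0)-M)/2$, respectively. By \eqref{DM2} this yields the given $D$ and $M$. Multiplying $A$ by $e(s)$ adds $s$ to $r$.
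\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
By Lemma \ref{model}, there is a model pair $U$ of slope $\beta$ with $\iota(U)=\iota(P)$. Now \eqref{asym}, with $s=0$, gives exponential convergence.

To find $\RG U$, let $\sharp_1$ and $\rho_1$ be defined by \eqref{sharp} for $(\alpha_1,\beta_1)$. From $\alpha(m+j\alpha_1)=j+(m-c_0j)\alpha$ we obtain
\begin{equation}\label{cov}
x^{\sharp_1}=-\beta_1(\alpha x)^\sharp\,,\qquad\rho_1\beta_1=\alpha\rho\,.
\end{equation}
So if $h$ is a step of slope $\beta$, then $h(\alpha\,\cdot\,)$ is the indicator function of a coset minus a step of slope $\beta_1$. In particular $N$ changes sign. By \eqref{cov}, the logarithmic derivative $\alpha\psi_{\alpha\gamma}(\alpha z)$ of $(\RG U)_\gamma$ is given by \eqref{psi} with the data $(\beta_1,h(\alpha\,\cdot\,),-d)$. Iteration completes the proof.
\end{proof}

\section{Periodic orbits and their basins}\label{S5}

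In this section we prove Theorems \ref{T3} and \ref{T1}. Convergence of factors allows their zeros to move, while Theorem \ref{T2}(a) concerns ratios. The following lemma shows that the zeros of a convergent orbit eventually stop moving.

\begin{lemma}\label{rigid}
Let $\alpha$ be periodic, $n$ a positive multiple of $l$, and $P^t=\RG^{tn}P$. Let $\delta,\tilde\delta\in\Gamma$ generate a group $\Gamma_0$ with $\lambda\Gamma_0\subset\Gamma_0$. If $P^t_\delta$ and $P^t_{\tilde\delta}$ converge, then $P^{t+1}_\gamma/P^t_\gamma\to1$ for all $\gamma\in\Gamma_0$.
\end{lemma}

\begin{proof}
By \eqref{RG}, each of $P^{t+1}_\delta(z)$ and $P^{t+1}_{\tilde\delta}(z)$ is a product of terms $P^t_\delta(\lambda z+u)^{\pm1}$ and $P^t_{\tilde\delta}(\lambda z+u)^{\pm1}$. Here $u$ ranges over a finite set that does not depend on $t$. Let $K$ be a closed disk about $0$, so large that $\lambda K+u\subset K$ for all these $u$, and such that the two limit functions have no zeros or poles on its boundary. Let $Z_t$ be the set of zeros and poles of $P^t_\delta$ and $P^t_{\tilde\delta}$ in $K$. Let $Z$ be the corresponding set for the limits. We claim that $Z_t\subset Z$ for large $t$.

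This is clear if $Z$ is empty. Otherwise, for $x\in K$ choose a nearest point $x_*\in Z$, and set $\Delta(x)=x-x_*$. By assumption, $\Delta$ tends to zero uniformly on $Z_t$. Each $x\in Z_{t+1}$ comes from a point $y=\lambda x+u\in Z_t$, and
\[
\Delta(y)-\lambda\Delta(x)=\lambda x_*+u-y_*\,.
\]
The right hand side lies in a fixed finite set, so it vanishes for all $t$ beyond some $t_0$. By iteration, $\lambda^{t-t_0}\Delta(x)$ lies in the finite set $\Delta(Z_{t_0})$ for all $x\in Z_t$ and $t\ge t_0$. For large $t$ this forces $\Delta(x)=0$, as claimed.

By the argument principle on small circles around the points of $Z$, the function $P^t_\delta$ has the same divisor in $K$ as its limit, if $t$ is large. Their ratio tends to $1$ on the boundary of $K$, and thus on $K$. The same holds for $\tilde\delta$. Since $K$ can be arbitrarily large, the assertion follows from the cocycle identity.
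\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{inv}, the condition \eqref{fixed} holds for $P$ if and only if it holds for $\RG P$. So we may assume that $\alpha$ is periodic and $\mu=0$. Then \eqref{fixed} says that $\iota(\RG^nP)=\iota(P)$.

Assume that $\RG^{tn}P$ converges, and let $Q=\RG^nP/P$. Lemma \ref{rigid}, with $\Gamma_0=\Gamma$, shows that $(\RG^{tn}Q)_\gamma\to1$ for all $\gamma\in\Gamma$. By \eqref{RG} it follows that $\RG^kQ\to1$ along all $k$. So $\iota(Q)=0$ by Theorem \ref{T2}(a), which is \eqref{fixed}.

Conversely, consider a quadruple that satisfies \eqref{fixed}. We construct a fixed point with these invariants. Multiplication by $\lambda$ permutes the finitely many cosets in the support of $D$. So each point $x$ of the support satisfies $(\lambda^j-1)x\in\Gamma$ for some $j\ge1$, and thus $x\in\Q(\alpha)=\Q\Gamma$. Let $\beta$ be the periodic irrational whose period is $c_{l-1},\dots,c_0$. Then $\beta_n=\beta$, and \eqref{cov} gives $\sgn(\lambda x)^\sharp=(-1)^n\sgn x^\sharp$. Define
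\[
h(0)=\tfrac12M\,,\qquad h(x)=\tfrac12D(x)\sgn x^\sharp\quad(0\ne x\in\Q\Gamma)\,,
\]
and $h=0$ elsewhere. Since $x^\sharp\ne0$ for $x\ne0$, this is a staircase; on $\Gamma$ it has the two steps used in the proof of Lemma \ref{model}. It yields the given $D$ and $M$, and $h(\lambda\,\cdot\,)=h$.

Let $U$ be a model pair with this staircase and the given invariants. Then $\RG^nU$ has the same data and the same invariants as $U$. So $\RG^nU/U=[e(a),e(b)]$ for constants $a,b$ with $b-a\alpha\in\Gamma$. After changing $a$ and $b$ by integers, we have $b=a\alpha$, that is, $\RG^nU/U=\partial[e(az)]$. By \eqref{cob}, the model pair
\[
P_*=U\cdot\partial\bigl[e\bigl(az/(1-\lambda)\bigr)\bigr]
\]
is fixed by $\RG^n$. It has the given invariants.

Now let $P$ be any pair with $\iota(P)=\iota(P_*)$. By Lemma \ref{normal} we have $P=P_*\cdot\partial g$ with $g(0)=1$, and hence
\begin{equation}\label{lin}
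\RG^{tn}P=P_*\cdot\partial\bigl[g(\lambda^t\,\cdot\,)\bigr]\,.
\end{equation}
This proves convergence, with an error $\OO(\lambda^t)$. If $P$ is itself a fixed point, then it follows that $P=P_*$. So $\iota$ is an isomorphism as claimed.

If $P$ is reversible, then so are its iterates, their limit $P_*$, and the ratio $\partial g$. The latter means that $g(z)/g(-z)$ is $\Gamma$-periodic, hence constant. So $g$ is even, and the error in \eqref{lin} is $\OO(\lambda^{2t})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Assume that $r$ and the support of $D$ lie in $\Q(\alpha)$. Then they lie in a finite group $m^{-1}\Gamma/\Gamma$, on which $\lambda$ acts as an automorphism. So \eqref{fixed} holds for some even multiple $n$ of $l$, and Theorem \ref{T3} gives the limit.

Conversely, assume that \eqref{limit} exists. Passing to a subprogression, we may assume that $\alpha_\mu$ is periodic and that $n$ is an even multiple of $l$. The conclusion is invariant under $\RG$. So we rename $\alpha_\mu$ as $\alpha$, and $\RG^\mu[1,A]$ as $P$. In the notation of Lemma \ref{rigid}, the factors $P^t_\alpha$ converge. Hence so do the factors $P^t_{\lambda\alpha}(z)=P^{t+1}_\alpha(z/\lambda)$.

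Since $\lambda\Gamma=\Gamma$ and $0<\lambda<1$, the number $\lambda$ is an irrational quadratic integer. Thus $\Gamma_0=\alpha\Z+\lambda\alpha\Z$ satisfies $\lambda\Gamma_0\subset\Gamma_0$, and it contains $m\Gamma$ for some $m\ge1$. Let $Q=\RG^nP/P$, and define a pair over $\alpha$ by $\hat Q_\gamma(z)=Q_{m\gamma}(mz)$. Lemma \ref{rigid} shows that $\RG^{tn}\hat Q\to1$. As in the preceding proof, $\iota(\hat Q)=0$.

A height function for $\hat Q$ is $h_Q(m\,\cdot\,)$, so $D_{\hat Q}=D_Q(m\,\cdot\,)$. By \eqref{det} we also have $r_{\hat Q}\in m\,r_Q+\Q\Gamma$. Therefore $D_Q=0$ and $r_Q\in\Q(\alpha)$. In terms of $P$, this says that $D(\lambda\,\cdot\,)=D$ and $(1/\lambda-1)r\in\Q(\alpha)$. Hence $r\in\Q(\alpha)$, and as before the support of $D$ lies in $\Q(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Assume that $\alpha$ is of bounded type, that $D\ne0$, and that \eqref{limit} exists. We show that $\alpha$ is quadratic. In this proof $k$ runs through the progression $\mu+tn$.

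Fix an irrational slope $\beta$, and let $U$ be the model pair with the invariants of $[1,A]$ that was constructed in Lemma \ref{model}. Its staircase has one step per coset, with weight $D$, apart from a multiple of the indicator function of $\{0\}$. Let $\rho_k=1/(1+\alpha_k\beta_k)$. By Theorem \ref{T2}(b) and \eqref{regular}, the total multiplicity of the zeros and poles of $A^{*q_k}(\bar\alpha_k\,\cdot\,)$ in the disk $|z|<R$ is
\[
2R\rho_k\sum_{x\in\R/\Gamma}|D(x)|+\OO(1)
\]
for large $k$, where the error is bounded independently of $R$. By Hurwitz's theorem, this multiplicity is eventually constant, for all but countably many $R$. Taking $R$ large, we see that $\rho_k$ converges. So $\alpha_k\beta_k\to\kappa$, and $\kappa>0$ since the digits are bounded.

Let $\Omega$ be the set of accumulation points of $(\alpha_k,\beta_k)$. If $(\sigma,b)\in\Omega$, then $\sigma$ is irrational, and its digits obey the same bound as those of $\alpha$. The map $(\alpha,\beta)\mapsto(\alpha_n,\beta_n)$ is continuous at such points, so it maps $\Omega$ into itself. With $p_j/q_j$ now denoting the convergents of $\sigma$, it follows that
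\[
b=\frac\kappa\sigma\,,\qquad
\frac{p_n-q_n\sigma}{q_{n-1}\sigma-p_{n-1}}\cdot\frac{q_{n-1}+p_{n-1}b}{q_n+p_nb}=\kappa\,.
\]
For given first $n$ digits, the product is a rational function of $\sigma$ that tends to $-1$ at infinity. So there are finitely many solutions, and $\Omega$ is finite.

By continuity, for large $t$, the points of $\Omega$ nearest to $(\alpha_{\mu+tn},\beta_{\mu+tn})$ form an orbit of the above map. This orbit is eventually periodic. It determines the first $n$ digits of $\alpha_{\mu+tn}$ for large $t$. Hence the digits of $\alpha$ are eventually periodic.
\end{proof}

\section{The trigonometric horseshoe}\label{S6}

It remains to prove Theorem \ref{T4} and Corollary \ref{C5}. Given a state $\xi$, let $D=1$ on $w+\Gamma$, $D=-1$ on $-w+\Gamma$, and $D=0$ elsewhere. Consider the staircase
\[
h_\beta(x)=\tfrac12D(x)\sgn x^\sharp\,,
\]
which is understood to be zero where $D$ vanishes. It has $N=0$.

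\begin{proposition}\label{signs}
$U(\xi)$ is a reversible model pair with data $(\beta,h_\beta,0)$, and $\RG U(\xi)=U(T\xi)$.
\end{proposition}

\begin{proof}
At $x=u-\gamma/2$, the difference $h_\beta(x+\gamma)-h_\beta(x)$ equals $D(x)\sgn\gamma^\sharp$ if $|u^\sharp|<|\gamma^\sharp|/2$, and zero otherwise. So the product in \eqref{U} converges, and its logarithmic derivative is $\psi_\gamma(z-\gamma/2)$. Let $V$ be the model pair that is given by \eqref{U} for $\gamma=1$ and $\gamma=\alpha$. It is reversible, and it has no zeros or poles in $\frac12\Gamma$. We have to show that $V_\gamma(-\gamma/2)=\epsilon(\gamma)$ for all $\gamma$.

By the cocycle identity and reversibility,
\[
V_{\gamma+2\delta}(-\gamma/2-\delta)
=V_\delta(\gamma/2)\,V_\gamma(-\gamma/2)\,V_\delta(-\gamma/2-\delta)=V_\gamma(-\gamma/2)\,.
\]
So only $\gamma=1+\alpha$ needs to be checked. Here $V_\gamma(-\gamma/2)=V_\alpha(1/2-\alpha/2)V_1(-\alpha/2-1/2)$, and this number is $\pm1$ by reversibility. For real $z$, the fraction $(u-z)/(u+z)$ is negative precisely if $|u|<|z|$. Thus the sign is $\epsilon(1)\epsilon(\alpha)(-1)^m$, where $m$ is the number of points $(u,u^\sharp)$ with $u\in w+\alpha/2+\Gamma$ that lie in
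\[
\bigl(-\tfrac12,\tfrac12\bigr)^2\ \cup\ \Bigl(\bigl(\tfrac12,\tfrac12+\alpha\bigr)\times\bigl(\tfrac12-\beta,\tfrac12\bigr)\Bigr)\,.
\]
For the second rectangle we have translated $u$ by $(1+\alpha)/2$. The translates of these two rectangles under the lattice generated by $(1,-\beta)$ and $(\alpha,1)$ tile the plane. By the definition of a state, none of our points lies on an edge. So $m=1$, and the sign is $-\epsilon(1)\epsilon(\alpha)=\epsilon(1+\alpha)$.

By \eqref{cov}, $T\xi$ is a state, and its staircase is $h_\beta(\alpha\,\cdot\,)$. Its sign function is $\epsilon(\alpha\,\cdot\,)$. So $\RG U(\xi)$ and $U(T\xi)$ have the same logarithmic derivatives and the same values at $-\gamma/2$.
\end{proof}

The Euler products for the sine and cosine show that the trigonometric pairs are $P=U(\alpha,0,w,v)$, with $w$ and $v$ as in Theorem \ref{T4}. For $\beta=0$ we have $\beta_k=q_{k-1}/q_k$. This proves \eqref{exact}. Next we compare $P$ with the pairs of positive slope.

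\begin{lemma}\label{conj}
Let $P$ and $\xi\in X$ be as in Theorem \ref{T4}. Then $U(\xi)=P\cdot\partial g$, where $g$ is meromorphic on $\C$ and
\[
\log g(z)=-\tau z^2+\OO(|z|^4)\,,\qquad|z|\le1/4\,.
\]
Here $0<\tau<5$, and the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $m$ range over $\Z$ in the sine case, and over $\frac12+\Z$ in the cosine case. For $j\ge0$ set
\[
b_j=\frac{2j+1}4\,,\qquad S_j=\{m+b_j\alpha:m>b_j/\beta\}\,.
\]
On the points $m+b_j\alpha$ we have $D=-(-1)^j$. So the even function $h_\beta-h_0$ equals $(-1)^j$ on $\pm S_j$, and it vanishes elsewhere. Define
\[
g(z)=\prod_{j\ge0}\ \prod_{x\in S_j}\Bigl(1-\frac{z^2}{x^2}\Bigr)^{(-1)^j},\qquad
\tau_j=\sum_{x\in S_j}\frac1{x^2}\,.
\]
Each $m$ occurs for at most $2m+1$ values of $j$, and the corresponding points satisfy $x>m\ge1/2$. So the sum of $x^{-3}$ over all sets $S_j$ is bounded by an absolute constant. The numbers $\tau_j$ decrease strictly to zero, and $\tau_0<\pi^2/2<5$. Hence the product converges, and the stated expansion holds with $\tau=\sum_j(-1)^j\tau_j\in(0,\tau_0)$.

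Let $\zeta=g'/g$. For $\gamma\in\{1,\alpha\}$, let $E_\gamma$ be the logarithmic derivative of $U(\xi)_\gamma/(P\cdot\partial g)_\gamma$. The divisor of $g$ is $h_\beta-h_0$, so
\[
\zeta''(z)=2\sum_x\frac{h_\beta(x)-h_0(x)}{(z-x)^3}\,,
\]
with absolute convergence. Comparison with \eqref{psi} shows that $E_\gamma''=0$.

Now let $y=\Im z\to\infty$ with $\Re z$ bounded, and set $Y_j=b_j(\alpha+1/\beta)\ge j/2$. The set $S_j$ is a progression with spacing $1$ that starts in $(Y_j,Y_j+1]$. Replacing sums by integrals gives
\[
-\zeta'(z)=\sum_{j\ge0}(-1)^j\Bigl[\frac1{Y_j-z}+\frac1{Y_j+z}+\OO\bigl((Y_j+y)^{-2}\bigr)\Bigr]\,.
\]
The error terms add up to $\OO(1/y)$. Grouping consecutive main terms, we can bound their sum by $\int_\R|x-z|^{-2}dx=\pi/y$. So $\zeta(z+\gamma)-\zeta(z)\to0$. Together with \eqref{apriori}, this shows that the affine function $E_\gamma$ tends to zero. Hence $E_\gamma=0$.

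Finally, $g$ is even and has no zeros or poles in $\frac12\Gamma$. So both $U(\xi)_\gamma$ and $(P\cdot\partial g)_\gamma$ take the value $\epsilon(\gamma)$ at $-\gamma/2$, and they agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Proposition \ref{signs}, Lemma \ref{conj} and \eqref{cob}, the ratio in \eqref{rate} is $g(\bar\alpha_kz)/g(\bar\alpha_k(z+\gamma))$. This implies \eqref{rate}.

It remains to prove that $U$ is a homeomorphism on $X$. Pairs are topologized by their rotation numbers and the convergence of their factors. For $\gamma\in\{1,\alpha\}$, enumerate the points $u$ in \eqref{U} by $j\in\Z$, as in the proof of Proposition \ref{sums}. Each point depends continuously on $\xi$, since the inequalities that select it are strict. By \eqref{regular}, the product of the terms with indices $j$ and $-j$ is $1+\OO(j^{-2})$, locally uniformly in $\xi$ and $z$. Moreover, no zero of $U(\xi)_\gamma$ coincides with a pole. So $U$ is continuous.

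Conversely, assume that $U(\xi^i)\to U(\xi)$, with all states in $X$. Then $\alpha^i\to\alpha$. The second factor has $2R\rho+\OO(1)$ zeros in $[-R,R]$, uniformly in the state. So $\rho^i\to\rho$ by Hurwitz's theorem, and hence $\beta^i\to\beta$. Along any subsequence on which the discrete coordinates are constant, continuity gives $U(\xi)=U(\alpha,\beta,\tilde w,\tilde v)$. The zeros of the second factor determine $w$, and the signs determine $v$. Thus $\xi^i\to\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C5}]
We have
\[
A^s(x)=-e(\alpha/4)\,\frac{1-e(x+\alpha/4)}{1-e(x+3\alpha/4)}\,,\qquad
A^c(x)=e(\alpha/4)\,\frac{1+e(x+\alpha/4)}{1+e(x+3\alpha/4)}\,.
\]
In both cases $D$ is the odd function used in this section, $M=d=0$, and $r\equiv w+v$. So \eqref{fixed} says that multiplication by $\omega$ fixes $w$ and $v$ modulo $\Gamma$. These two points generate the same subgroup of $\R/\Gamma$ as $\alpha/4$ and $1/2$. This gives the stated condition. The form for periodic $\alpha$ follows by applying \eqref{cf} to $1/\omega$; note that $q_n$ is odd if $p_n$ is even.

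The number $\omega$ for $n=l$ acts on $\frac14\Gamma/\Gamma$ as an element of $\mathrm{GL}(2,\Z/4\Z)$. Its reduction modulo $2$ has order $1$, $2$ or $3$, and the kernel of the reduction has exponent $2$. So the least value of $n/l$ divides $4$ or $6$.
\end{proof}

\begin{remark}\label{example}
Let $c_k=4$ for even $k$, and let $c_k$ tend to infinity through multiples of $4$ for odd $k$. By \eqref{cf} and \eqref{exact}, for even $k$,
\[
\RG^k[1,A^s]=U\bigl(\alpha_k,\,q_{k-1}/q_k,\,-\alpha_k/4,\,(1+\alpha_k)/2\bigr)\,,
\]
where $\alpha_k\to1/4$ and $q_{k-1}/q_k\to0$. The points $u$ for the second factor converge to the points of $\frac1{16}+\Z$, and the tail of the product is controlled as above. So the limit \eqref{limit} exists with $\mu=0$ and $n=2$. It is the function $A^s$ for the value $\alpha=1/4$. This gives uncountably many non-quadratic $\alpha$ for which \eqref{limit} exists.
\end{remark}

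\end{document}
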